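# Galois theory for compact Hausdorff toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Grothendieck topos is the classifying topos of a groupoid in Stone spaces if and only if its map to Set, its diagonal and its second diagonal are proper. The topos determines the groupoid up to Morita equivalence, and every Grothendieck topos has a universal map to a topos of this kind. This removes connectedness and coherence from the representation theorem of Berger and Iwaniack, and extends their fundamental group to all toposes. We also determine exactly which implications of their conjecture on the non-connected case are true.

## Introduction

"Topos" means Grothendieck topos and "map" means geometric morphism. A map is *separated* if its diagonal is proper. A topos $\mathcal E$ is *compact*, or *separated*, if $\mathcal E\to\mathrm{Set}$ is proper, or separated. It is *locally decidable* if decidable objects generate it. Its localic reflection is written $|\mathcal E|$.

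For a topological groupoid $G$, let $BG$ be the topos of equivariant sheaves. A *Stone groupoid* is a groupoid in Stone spaces. Source and target maps are never assumed open.

### Known results

Extending Grothendieck [SGA1], Berger and Iwaniack [BI, Theorems 3.17 and 4.12] show that the following are equivalent for a **connected** topos:

- it is generated by finite objects;
- it is pointed, hyperconnected and separated;
- it is $BG$ for a profinite group $G$.

They deduce a profinite fundamental group for every connected topos. In [BI, Remark 3.18] they conjecture a version without connectedness, with Stone groupoids in place of profinite groups.

The strongest related results known to me are these.

- Moerdijk and Vermeulen [MV, II.3.1] represent pointed, hyperconnected, separated toposes by compact localic groups. In [MV, Chapter IV] they characterise the cofiltered limits of toposes of finite groupoids among coherent toposes. Lurie [L, Appendix E] develops the higher theory of such limits, including a reflection onto them.
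- Henry [H] proves, over any base, that a topos is generated by finite locally constant objects if and only if it is separated, locally decidable and has zero-dimensional localic reflection.
- Kaminski [K] proves that a groupoid in light profinite sets with **open** source and target has profinite realisation.
- Mair and Ye [MY], following Makkai, Lurie and work on exodromy, reconstruct **coherent** toposes from condensed categories of points.

These results do not identify the classifying toposes of Stone groupoids, which need not be coherent. Their localic reflection can be any compact Hausdorff space.

### New results

Call $F\in\mathcal E$ *lisse of degree $n$* if it is locally isomorphic to a constant $n$-element set. Call it *lisse* if it is so, with varying $n$, on the pieces of a finite partition of $1$. Write $\mathrm{Lis}(\mathcal E)$ for the category of lisse objects. Call $F$ *partially lisse* if it is lisse in $\mathcal E/\operatorname{supp}F$.

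**Theorem A (representation).** *For a topos $\mathcal E$, the following are equivalent.*

- (a) *$\mathcal E\simeq BG$ for a Stone groupoid $G$.*
- (b) *$\mathcal E\simeq BG$ for a groupoid $G$ in compact Hausdorff spaces.*
- (c) *$|\mathcal E|$ is compact Hausdorff and partially lisse objects generate $\mathcal E$.*
- (d) *$\mathcal E$ is compact, separated and locally decidable.*
- (e) *The maps $\mathcal E\to\mathrm{Set}$, $\ \mathcal E\to\mathcal E\times\mathcal E$ and $\mathcal E\to\mathcal E\times_{\mathcal E\times\mathcal E}\mathcal E$ are proper.*

We call these *CH toposes*. The equivalence (c)⇔(d) follows from Henry's theorem over the base $|\mathcal E|$. The equivalences with (a), (b) and (e) are, to my knowledge, new. The third condition in (e) cannot be dropped (§6).

**Theorem B (reconstruction).** *Let $G,H$ be compact Hausdorff groupoids, and suppose that $G$ has profinite isotropy groups.*

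1. *The canonical map $G_1\to G_0\times_{BG}G_0$ is an isomorphism.*
2. *$\mathrm{Hom}(BH,BG)$ is equivalent to the groupoid of $H$-equivariant principal $G$-bundles over $H_0$.*
3. *If $H$ also has profinite isotropy groups, then $BG\simeq BH$ if and only if $G$ and $H$ are Morita equivalent.*

Here a *principal $G$-bundle* over a compact Hausdorff space $K$ is a compact Hausdorff $G$-space $P$ with an invariant continuous surjection $P\to K$ such that $G_1\times_{G_0}P\to P\times_KP$ is bijective. *Morita equivalent* means that $G$ and $H$ have isomorphic pullbacks along continuous surjections $G_0\leftarrow P\to H_0$, with $P$ compact Hausdorff. Theorem B is a counterpart, without openness, of Moerdijk's theory of étale-complete groupoids [M].

**Theorem C (fundamental groupoid).** *Every topos $\mathcal E$ has a map $\eta:\mathcal E\to\beta\mathcal E$ to a CH topos such that*
$$\mathrm{Hom}(\beta\mathcal E,\mathcal T)\longrightarrow\mathrm{Hom}(\mathcal E,\mathcal T)$$
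*is an equivalence for every CH topos $\mathcal T$. Thus $\beta\mathcal E\simeq B\Pi$ for a Stone groupoid $\Pi$, unique up to Morita equivalence. Moreover:*

1. *The orbit space $X=|\beta\mathcal E|$ is the Stone–Čech compactification of the locale $|\mathcal E|$.*
2. *For $U\subseteq X$ open, $\eta^*:\mathrm{Lis}((\beta\mathcal E)_U)\to\mathrm{Lis}(\mathcal E_U)$ is an equivalence. Subscripts denote restriction over $U$.*
3. *The category of finite continuous sets for an isotropy group of $\Pi$ over $x\in X$ is equivalent to $\operatorname{colim}_{U\ni x}\mathrm{Lis}(\mathcal E_U)$.*

The representation theorem of [BI] corresponds to a one-point orbit space. Their conjecture is settled in Theorem D (§6).

## 1. Quoted results

We work in ZFC and identify locales with their toposes. Limits of toposes are pseudo-limits.

**(P1)** [MV, Chapters I–II] Proper maps, proper surjections and separated maps are stable under composition and pullback. Hyperconnected maps are proper surjections. Inclusions are separated, and are proper exactly when closed. If $gf$ is proper and $f$ is surjective, then $g$ is proper. The map $\mathcal E/A\to\mathcal E$ is proper exactly when $A$ is Kuratowski-finite, and separated exactly when $A$ is decidable.

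**(P2)** [MV, Chapter I] A cofiltered limit over $\mathcal E$ of proper surjections $\mathcal E_i\to\mathcal E$ is a proper surjection.

**(P3)** [J, C5.1] Open surjections and proper surjections are of effective descent for objects. If $Y\to\mathcal E$ is such a map and $Y$ is a locale, then $\mathcal E\simeq B(Y\times_{\mathcal E}Y\rightrightarrows Y)$.

**(P4)** [MV, Chapter III] A proper separated map $f$ is tidy. Hence $f_*$ commutes with arbitrary base change.

**(P5)** [JT; J] Every topos receives an open surjection from a locale. Every locale receives a surjection from a Boolean locale, whose topos has classical internal logic.

**(P6)** [V; J, Part C] Compact separated locales are the same as compact Hausdorff spaces. Their finite limits agree in spaces and in toposes. Continuous maps between them are proper.

**(H)** [H, Corollary 3.4] A topos bounded over a base $\mathcal S$, and generated over $\mathcal S$ by decidable Kuratowski-finite objects, is separated over $\mathcal S$.

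We also use elementary facts about lisse objects, all of which can be checked locally. They are decidable and Kuratowski-finite. They are closed under finite limits, finite sums, images and exponentials, and inverse image functors preserve them together with these operations. The lisse subobjects of a lisse object are its complemented subobjects. Lisse objects of degree $n$ correspond to torsors under the symmetric group $S_n$, by taking the object of frames.

## 2. The second diagonal

This section needs neither compactness nor the existence of points.

Let $f:R\to Y^m$ be a proper separated map of locales. For $V\subseteq Y$ open, put $R(V)=f^{-1}(V^m)$. Let $R^\delta(V)$ be its pullback along the diagonal $V\to V^m$.

**Lemma 2.1.** *Let $B$ be a sheaf on $R$.*

1. *Given a section of $B$ over $R^\delta(V)$, the open $V$ is covered by opens $W$ such that its restriction to $R^\delta(W)$ extends to $R(W)$.*
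2. *If two sections over $R(V)$ agree on $R^\delta(V)$, then $V$ is covered by opens $W$ such that they agree on $R(W)$.*

*Proof.* Let $\delta:Y\to Y^m$ be the diagonal. An open $O\subseteq Y^m$ is a join of rectangles, so $\delta^{-1}O$ is covered by opens $W$ with $W^m\subseteq O$. Hence, for any sheaf $C$ on $Y^m$, the sheaf $\delta^*C$ is the sheafification of $V\mapsto C(V^m)$.

Take $C=f_*B$. By (P4), the sections of $\delta^*f_*B$ over $V$ are the sections of $B$ over $R^\delta(V)$. The two assertions say that the map from the presheaf to its sheafification is locally surjective and locally injective. ∎

**Proposition 2.2.** *For a separated topos $\mathcal E$, the following are equivalent:*

- (i) *$\mathcal E$ is locally decidable;*
- (ii) *the second diagonal of $\mathcal E$ is proper;*
- (iii) *partially lisse objects generate $\mathcal E$.*

*Proof.* (iii)⇒(i) holds because partially lisse objects are decidable.

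(i)⇒(ii). The topos $\mathcal E\times_{\mathcal E\times\mathcal E}\mathcal E$ classifies pairs consisting of a map $p$ to $\mathcal E$ and an automorphism $\alpha$ of $p^*$. The second diagonal classifies the pairs with $\alpha=\mathrm{id}$.

Let $(p,\alpha)$ be the universal pair. For each decidable generator $D$, the equaliser of $\alpha_D$ and the identity has a complement $N_D\subseteq p^*D$. A pullback of $\alpha$ is the identity exactly when all the $N_D$ pull back to $0$. So the second diagonal is the closed inclusion complementary to $\bigvee_D\operatorname{supp}N_D$, and is proper.

(ii)⇒(iii). Choose an open surjection $q:Y\to\mathcal E$ from a locale. Put $R_1=Y\times_{\mathcal E}Y$, with projections $s,t$, and $R_2=R_1\times_YR_1$. These are locales. The map $R_1\to Y^2$ is a pullback of the diagonal of $\mathcal E$, so it is proper and separated. The same holds for $R_2\to Y^3$, which is a fibre product of two pullbacks of that map.

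Restricting to the diagonals gives a localic group $\iota:I\to Y$ and the map $\iota_2:I\times_YI\to Y$. Both are proper and separated.

Fix $B\in\mathcal E$ and put $A=q^*B$. The groupoid $R_1$ acts on $A$, and hence so does $I$. We write equations using generalised points.

*Step 1: finite orbits for $I$.* For $n\ge1$, let $M_n$ be the sheaf on $Y$ whose sections over $V$ are the tuples $(\rho,a_1,\dots,a_n)$, where $\rho:I|_V\to S_n$ is a homomorphism, $a_i\in A(V)$, and
$$g\cdot a_i=a_{\rho(g)i}\qquad(g\in I|_V).$$
We claim that the map $\coprod_nM_n\to A$ selecting $a_1$ is an epimorphism.

The sheaf $M_n$ is the equaliser of two maps
$$\iota_*S_n\times A^n\rightrightarrows\iota_{2*}S_n\times(\iota_*\iota^*A)^n.$$
By (P4), its formation commutes with base change on $Y$. Surjections reflect epimorphisms, so by (P5) we may prove the claim internally in a Boolean topos.

There $I$ is a compact localic group acting on a set $A$. Fix $a\in A$. The opens $I(a,b)=\{g:ga=b\}$, for $b\in A$, are disjoint and cover $I$. Thus
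$$O=\{b:I(a,b)\ne0\}$$
is finite, and it contains $a$.

Classically, a product of two nonzero locales is nonzero. Multiplication maps $I(b,c)\times I(a,b)$ into $I(a,c)$. Hence $b\in O$ and $I(b,c)\neq0$ imply $c\in O$, so the action restricts to $O$. An enumeration of $O$ beginning with $a$ gives the required element of some $M_n$.

*Step 2: extension to the groupoid.* Take $(\rho,a_1,\dots,a_n)\in M_n(V)$. By Lemma 2.1(1), $V$ is covered by opens $W$ on which $\rho$ extends to a map $c:R_1(W)\to S_n$. Consider the equations
$$c(gh)=c(g)c(h),\qquad g\cdot a_i(sg)=a_{c(g)i}(tg).$$
They compare sections of $S_n$ over $R_2(W)$, and sections of $t^*A$ over $R_1(W)$. They hold over the diagonal. By Lemma 2.1(2), we may refine the cover so that they hold everywhere on $R_2(W)$ and $R_1(W)$.

*Step 3: descent.* The map $W\to\mathcal E$ is an open surjection onto an open subtopos $\mathcal E/U$, and its groupoid is $R_1(W)$. By (P3), the cocycle $c$ descends the trivial $S_n$-torsor to a torsor in $\mathcal E/U$. Let $F$ be the associated lisse object.

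The sections $a_i$ descend to a morphism $F\to B$. After applying $q^*$, its image contains $a_1|_W$. By Step 1 and surjectivity of $q$, these morphisms jointly cover $B$. ∎

## 3. Proof of Theorem A

We first recall a standard continuity property.

**Lemma 3.1.** *Let $(Z_i)$ be a downward directed family of closed subsets of a compact Hausdorff space $Z$, with intersection $Z_\infty$.*

1. *For sheaves $F,A$ on $Z$ with $F$ lisse, $\operatorname{colim}_i\mathrm{Hom}(F|_{Z_i},A|_{Z_i})\cong\mathrm{Hom}(F|_{Z_\infty},A|_{Z_\infty})$.*
2. *Every covering of $Z_\infty$ of degree $n$ extends to some $Z_i$.*

*Proof.* Sections of a sheaf over a closed subset of a compact Hausdorff space are germs of sections over its neighbourhoods [G, II.3.3]. Every neighbourhood of $Z_\infty$ contains some $Z_i$. Applying this to $A^F$, whose formation commutes with restriction, proves (1).

For (2), cover $Z_\infty$ by finitely many opens $V_k\subseteq Z$ such that the covering is trivial over each $\overline V_k\cap Z_\infty$. By (1), for sufficiently small $Z_i$ the transition functions extend to $\overline V_k\cap\overline V_l\cap Z_i$ and satisfy the cocycle equations. We may also assume $Z_i\subseteq\bigcup V_k$. Now glue. ∎

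Let $G$ be a compact Hausdorff groupoid. Its orbit relation is closed, so $X=G_0/G$ is compact Hausdorff. Subterminal objects of $BG$ are invariant open sets, so $|BG|=X$.

**Lemma 3.2 (extension from an orbit).** *Let $y\in G_0$ lie over $x\in X$. Let $N$ be an open subgroup of the isotropy group $G_y$. Let $A\in BG$, and let $a\in A_y$ be fixed by $N$. Then there are an open $U\ni x$, a lisse object $F$ of $(BG)_U$ with $F_y\cong G_y/N$, and a morphism $F\to A$ sending the coset $N$ to $a$.*

*Proof.* Let $O$ be the orbit of $y$, and put $P=s^{-1}(y)$ and $F_O=P/N$. These spaces are compact Hausdorff. Every fibre of $t:F_O\to O$ has $n=[G_y:N]$ points.

The diagonal is open in $F_O\times_OF_O$, because its preimage under the quotient map from $P\times_OP$ is $\{(g,h):g^{-1}h\in N\}$. Thus $t$ is locally injective.

Given $o\in O$, choose disjoint open neighbourhoods of its $n$ preimages on which $t$ is injective. Since $t$ is closed, their union contains the whole preimage of a neighbourhood of $o$. Over that neighbourhood each piece maps bijectively, by counting, and hence homeomorphically, by closedness. So $F_O\to O$ is a covering of degree $n$.

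The groupoid $G|_O$ acts on $F_O$ by composition, and $gN\mapsto ga$ is an equivariant morphism $F_O\to A|_O$.

Let $K\subseteq G_0$ run over the preimages of closed neighbourhoods of $x$. The spaces of objects, arrows and composable pairs of the groupoids $G|_K$ intersect in those of $G|_O$. Apply Lemma 3.1 finitely many times, shrinking $K$ each time. First the covering extends to $K$. Then the action map $s^*F\to t^*F$ and the morphism to $A$ extend. Finally the unit, associativity and equivariance equations hold.

Restrict to an open $U\ni x$ whose preimage lies in $K$. The frames of $F$ form an $S_n$-torsor in $(BG)_U$, so $F$ is lisse there. ∎

**Lemma 3.3.** *Suppose $\mathcal T$ satisfies (e). Let $f:K\to\mathcal T$ and $f':K'\to\mathcal T$ be maps from compact Hausdorff spaces. Then $f$ is proper, $K\times_{\mathcal T}K'$ is a compact Hausdorff space, and its fibres over $K\times K'$ are totally disconnected.*

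*Proof.* Factor $f$ as $K\to K\times\mathcal T\to\mathcal T$. The first map is a pullback of the diagonal of $\mathcal T$, and the second is a pullback of $K\to\mathrm{Set}$. Both are proper.

The topos $K\times_{\mathcal T}K'$ is localic, because $f$ is a localic map. It is proper and separated over $K\times K'$ by (e). By (P6) it is a compact Hausdorff space.

The points of its fibre over $(y,y')$ are the isomorphisms $\alpha:y^*f^*\to y'^*f'^*$. For $A\in\mathcal T$, the universal isomorphism restricts on this fibre to a morphism between constant sheaves. So each function $\alpha\mapsto\alpha_A(a)$ is locally constant. These functions separate the points of the fibre. ∎

*Proof of Theorem A.* The implication (a)⇒(b) is immediate.

**(b)⇒(c).** We have seen that $|BG|$ is compact Hausdorff. Every germ of an equivariant sheaf has an open stabiliser. By Lemma 3.2 it lies in the image of a partially lisse object.

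**(c)⇒(d).** Compactness and local decidability are immediate. Choose partially lisse generators $F_j$ with supports $U_j$. Over the base $|\mathcal E|$ they form a generating family of decidable Kuratowski-finite objects, indexed by the sheaf $\coprod U_j$. By (H), $\mathcal E\to|\mathcal E|$ is separated. Since $|\mathcal E|$ is separated, so is $\mathcal E$.

**(d)⇒(e).** This is Proposition 2.2.

**(e)⇒(c).** Generation follows from Proposition 2.2. The map $\pi:\mathcal E\to X=|\mathcal E|$ is a proper surjection, and $\Delta_X\pi=(\pi\times\pi)\Delta_{\mathcal E}$ is proper. By (P1), $X$ is compact and separated, so (P6) applies.

It remains to derive **(a)** from the now equivalent conditions (c)–(e).

By regularity of $X$, we can choose a generating set of objects $F_j|_{V_j}$, where $F_j$ is lisse of constant degree over an open $U_j$ and $\overline V_j\subseteq U_j$. Let $T_j$ be the torsor of frames of $F_j$, restricted to the closed subtopos $\mathcal E_{\overline V_j}$. Put
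$$\mathcal Y_j=(\mathcal E_{\overline V_j}/T_j)\ \sqcup\ \mathcal E_{X\setminus V_j}.$$
The map $\mathcal Y_j\to\mathcal E$ is localic, proper and separated. It is surjective because $T_j$ has full support and an open subtopos together with its closed complement covers $\mathcal E$. The pullback of $F_j|_{V_j}$ to $\mathcal Y_j$ is a finite sum of subterminal objects.

Let $q:\mathcal Y\to\mathcal E$ be the fibre product of all the $\mathcal Y_j$ over $\mathcal E$. It is a product of locales internal to $\mathcal E$, so $q$ is localic. It is the cofiltered limit of the finite fibre products, so $q$ is a proper surjection by (P1) and (P2). Its diagonal is the intersection of the pullbacks of the closed diagonals of the maps $\mathcal Y_j\to\mathcal E$, so $q$ is separated.

Since $q$ is localic, each object of $\mathcal Y$ is a subquotient of some $q^*A$. It is therefore a subquotient of a sum of subterminal objects. Thus **$\mathcal Y$ is a locale**. It is compact and separated by (P1), so it is a compact Hausdorff space.

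Choose a continuous surjection $G_0\to\mathcal Y$ from a Stone space, for instance from the space of ultrafilters on its underlying set. Put $G_1=G_0\times_{\mathcal E}G_0$. By Lemma 3.3, $G_1$ is compact Hausdorff with totally disconnected fibres over the Stone space $G_0^2$. Hence $G_1$ is a Stone space. The map $G_0\to\mathcal E$ is a proper surjection, so (P3) gives $\mathcal E\simeq BG$. ∎

## 4. Proof of Theorem B

**Lemma 4.1.** *Let $f,g:\mathcal E\to\mathcal T$ be maps to a CH topos. Every natural transformation $\alpha:f^*\to g^*$ is invertible.*

*Proof.* For opens $U\subseteq|\mathcal T|$ we have $f^*U\le g^*U$. Suppose $\overline V\subseteq U$, and let $W$ be the complement of $\overline V$. Then $f^*U\vee f^*W=1$ and $g^*V\wedge f^*W\le g^*(V\cap W)=0$. So $g^*V\le f^*U$. By regularity, $f^*U=g^*U$.

Now let $D$ be lisse of degree $n$ over $U$. Then $f^*D$ and $g^*D$ have degree $n$ over the same open. By naturality, $\alpha_D\times\alpha_D$ preserves the complement of the diagonal. Thus $\alpha_D$ is monic, hence invertible. Every object of $\mathcal T$ is a colimit of such objects $D$, so $\alpha$ is invertible. ∎

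*Proof of (1).* By Theorem A and Lemma 3.3, $G_0\times_{BG}G_0$ is compact Hausdorff. It therefore suffices to show that arrows $y\to y'$ correspond bijectively to isomorphisms of stalk functors $y^*\to y'^*$.

If such an isomorphism exists, then $y$ and $y'$ lie in the same invariant opens, hence in the same orbit. Composing with an arrow, we may assume $y=y'$.

A nontrivial element of the profinite group $G_y$ acts nontrivially on some $G_y/N$ with $N$ open. This set is a stalk, by Lemma 3.2 with $A=1$. So $G_y\to\mathrm{Aut}(y^*)$ is injective.

Let $\alpha\in\mathrm{Aut}(y^*)$ and $a\in A_y$. Lemma 3.2 gives a morphism $F\to A$ whose image at $y$ is $G_ya$. By naturality, $\alpha_A(a)\in G_ya$. Applying this to finite products shows that the closed sets
$$\{g\in G_y:ga=\alpha_A(a)\}$$
have the finite intersection property. An element of their intersection induces $\alpha$.

*Proof of (2).* By Lemma 4.1 we need only consider invertible 2-cells. First let $K$ be a compact Hausdorff space and $f:K\to BG$ a map. Put $P_f=G_0\times_{BG}K$. By Lemma 3.3, this is compact Hausdorff and $G_0\to BG$ is a proper surjection. So $P_f\to K$ is onto. By (1), it is a principal $G$-bundle.

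Conversely, a principal bundle $P\to K$ defines, by proper descent, a map
$$f_P:K\simeq B(P\times_KP\rightrightarrows P)=B(G\ltimes P)\longrightarrow BG.$$
The maps $f_{P_f}$ and $f$ have the same descent data along $P_f\to K$, so they are canonically isomorphic. There is also a canonical equivariant map $P\to P_{f_P}$ over $K$. It is bijective by principality, hence a homeomorphism.

These constructions give an equivalence, compatible with pullback in $K$, between maps $K\to BG$ and principal bundles.

Finite limits and colimits in $BH$ are computed on underlying sheaves. So a map $BH\to BG$ is a map $f:H_0\to BG$ with an isomorphism $fs\cong ft$ satisfying the unit and cocycle equations. Apply the equivalence to the spaces of objects, arrows and composable pairs of $H$.

*Proof of (3).* If $P\to G_0$ is a surjection of compact Hausdorff spaces, then by (1) the pullback of $G$ is $P\times_{BG}P\rightrightarrows P$. By (P3), its classifying topos is $BG$. Thus Morita equivalent groupoids have equivalent toposes.

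Conversely, identify $BG$ and $BH$ with a single topos $\mathcal T$, and put $P=G_0\times_{\mathcal T}H_0$. It is compact Hausdorff and surjects onto both factors. Both pullback groupoids are $P\times_{\mathcal T}P\rightrightarrows P$. ∎

**Lemma 4.2.** *Let $G$ be a compact Hausdorff groupoid and let $y\in G_0$ lie over $x$. The stalk at $y$ is an equivalence from $\operatorname{colim}_{U\ni x}\mathrm{Lis}((BG)_U)$ to the category of finite continuous $G_y$-sets.*

*Proof.* Essential surjectivity follows from Lemma 3.2 by taking finite sums.

An equivariant map $D_y\to D'_y$ is a fixed element of the stalk of $D'^D$. Lemma 3.2 with $N=G_y$ extends it to a section near $x$. This proves fullness.

If two morphisms agree at $y$, the subobject on which they differ is lisse with empty stalk at $y$. Its support is clopen in $U$ and misses $x$. This proves faithfulness. ∎

## 5. Proof of Theorem C

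Let $X$ be the Stone–Čech compactification of the locale $|\mathcal E|$ [BM]. Thus $\pi:\mathcal E\to X$ is universal among maps from $\mathcal E$ to compact Hausdorff spaces.

**Lemma 5.1.** *Let $U\subseteq X$ be open. If $\pi^*U=0$, then $U=\varnothing$. Every complemented subobject of $\pi^*U$ is $\pi^*V$ for a unique clopen subset $V$ of $U$.*

*Proof.* If $U\neq\varnothing$, choose a nonzero function $\varphi:X\to[0,1]$ vanishing outside $U$. If $\pi^*U=0$, then $\varphi\pi=0$, contradicting the universal property. Applying this to symmetric differences proves the uniqueness of $V$.

Let $\pi^*U=A+A'$ and $x\in U$. Choose $\varphi:X\to[0,1]$ with closed support in $U$ and equal to $1$ on an open $W\ni x$. Define $\psi:\mathcal E\to[0,1]$ to be $\varphi\pi$ on $A$, and $0$ on $A'$ and on $\pi^*(X\setminus\operatorname{supp}\varphi)$. These definitions agree on overlaps. Write $\psi=\bar\psi\pi$.

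The open set $W\cap\{0<\bar\psi<1\}$ pulls back to $0$, so it is empty. Hence $W\cap\{\bar\psi=1\}$ is clopen in $W$, and it pulls back to $A\wedge\pi^*W$. By uniqueness, these local solutions glue. ∎

### The site

The following site is a variant of Faltings' site of opens equipped with finite coverings [AGT, Chapter VI].

An object of $C(\mathcal E)$ is a pair $(U,F)$, with $U\subseteq X$ open and $F\in\mathrm{Lis}(\mathcal E_U)$ of support $\pi^*U$. A morphism $(U,F)\to(U',F')$ requires $U\subseteq U'$, and is then a morphism $F\to F'$ in $\mathcal E$. This category is essentially small, since torsors are described by cocycles on a small site for $\mathcal E$.

For any $F\in\mathrm{Lis}(\mathcal E_U)$, write $[U,F]=(V,F)$, where $V$ is the clopen subset of $U$ with $\pi^*V=\operatorname{supp}F$.

The terminal object is $(X,1)$. The pullback of $(U',F')\to(U,F)\leftarrow(U'',F'')$ is
$$[U'\cap U'',\,F'\times_FF'']=(V,F'\times_FF'').$$
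Indeed, for a cone with vertex $(W,D)$ we have $W\subseteq U'\cap U''$ and $\pi^*W\le\pi^*V$. The open set $W\setminus V$ is then empty by Lemma 5.1.

Declare a family $(U_i,F_i)\to(U,F)$ to be a *covering* if:

> Every $x\in U$ has an open neighbourhood $W\subseteq U$ and a finite set of indices $i$, each with $W\subseteq U_i$, for which the maps $F_i|_W\to F|_W$ are jointly epimorphic.

Isomorphisms are coverings, and coverings compose by intersecting finitely many neighbourhoods. For stability under pullback, shrink $W$ until it is contained in, or disjoint from, each of the finitely many clopen sets occurring in the pullbacks. Then discard the indices of the second kind. So coverings form a pretopology.

Put $\beta\mathcal E=\mathrm{Sh}(C(\mathcal E))$, and let $\ell$ be the sheafified Yoneda functor. The functors $(U,F)\mapsto F$ and $U\mapsto(U,\pi^*U)$ preserve finite limits and coverings. They define maps
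$$\mathcal E\xrightarrow{\ \eta\ }\beta\mathcal E\xrightarrow{\ p\ }X,\qquad p\eta=\pi.$$

### Step 1: $\beta\mathcal E$ is a CH topos with localic reflection $X$

The functor $\ell[U,-]:\mathrm{Lis}(\mathcal E_U)\to(\beta\mathcal E)_U$ preserves finite limits. By the same shrinking argument, it preserves finite epimorphic families. It therefore preserves finite sums and $S_n$-torsors, and takes values in lisse objects. So each generator $\ell(U,F)$ is partially lisse, with support $p^*U$.

Every subterminal object is a join of supports of generators, hence has the form $p^*U$.

Suppose $p^*U\le p^*U'$. Then $(U,\pi^*U)$ has a covering by objects $(U_i,F_i)$ with $U_i\subseteq U'$. At each $x\in U$, the finite set of indices in the definition of a covering is nonempty, because $\pi^*W\ne0$. Hence $U\subseteq U'$.

Thus $|\beta\mathcal E|=X$, and condition (c) of Theorem A holds. This proves (1).

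### Step 2: lisse objects

The canonical morphism $2\to\eta_*2$ is invertible. Indeed, a section of $\eta_*2$ over $(U,F)$ is a decomposition $F=F'+F''$. It becomes constant on the covering by $[U,F']$ and $[U,F'']$, so the morphism is epic.

The equaliser of the two constant sections is $\eta_*0$. This sheaf has a section over $(U,F)$ only if $F=0$. In that case $U=\varnothing$ and the empty family is a covering. So $\eta_*0=0$, and the morphism is monic.

By adjunction we obtain:

> (∗) For every $A\in\beta\mathcal E$, the functor $\eta^*$ gives a bijection between the complemented subobjects of $A$ and those of $\eta^*A$.

In particular, $\eta^*$ is faithful on morphisms with decidable codomain, since their equalisers are complemented.

Let $D,D'$ be lisse over $U$, and let $u:\eta^*D\to\eta^*D'$. By (∗), the graph of $u$ lifts to a complemented subobject $\Gamma\subseteq D\times D'$. The projection $\Gamma\to D$ is a morphism of lisse objects that $\eta^*$ inverts. The complement of its image, and the complement of the diagonal in $\Gamma\times_D\Gamma$, both vanish by (∗). So $\Gamma\to D$ is invertible and $u$ lifts.

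Finally, $\eta^*\ell[U,F]\cong F$. This proves (2). Assertion (3) follows from (2) and Lemma 4.2.

### Step 3: the site of a CH topos

Let $\mathcal T=BG$ be a CH topos. Then $C(\mathcal T)$ is the full subcategory of partially lisse objects. We claim that its coverings are exactly the epimorphic families.

Coverings are epimorphic. Conversely, let $(D_i\to D)$ be epimorphic, let $x\in\operatorname{supp}D$, and choose $y\in G_0$ over $x$. Finitely many $D_i$ with nonempty stalk at $y$ cover the finite set $D_y$. Over the intersection of their supports, the complement in $D$ of their joint image is lisse and has empty stalk at $y$. It therefore vanishes near $x$. This proves the claim.

Since $C(\mathcal T)$ generates $\mathcal T$ and is closed under finite limits, Giraud's theorem gives $\mathcal T\simeq\mathrm{Sh}(C(\mathcal T))$. By Diaconescu's theorem, maps into $\mathcal T$ correspond to functors on $C(\mathcal T)$ preserving finite limits and coverings. Their 2-cells correspond to natural transformations.

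### Step 4: the universal property

Let $f:\mathcal E\to\mathcal T$. The composite $\mathcal E\to|\mathcal T|$ factors through a unique $g:X\to|\mathcal T|$. The functor
$$C(\mathcal T)\to C(\mathcal E),\qquad(U,D)\mapsto(g^{-1}U,f^*D)$$
preserves finite limits and coverings, by their explicit descriptions. By Step 3, its composite with $\ell$ defines $h:\beta\mathcal E\to\mathcal T$ with $h\eta\cong f$. This proves essential surjectivity.

Now let $h,k:\beta\mathcal E\to\mathcal T$ and $\alpha:\eta^*h^*\to\eta^*k^*$. By Lemma 4.1 and the universal property of $X$, the maps $h$ and $k$ induce the same map $g:X\to|\mathcal T|$.

For $(U,D)\in C(\mathcal T)$, both $h^*D$ and $k^*D$ are therefore lisse over $g^{-1}U$. By Step 2, $\alpha_D$ lifts uniquely. The lifts are natural in $(U,D)$, because $\eta^*$ is faithful on morphisms with decidable codomain. By Step 3 they define a unique 2-cell lifting $\alpha$.

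The existence and uniqueness of $\Pi$ follow from Theorems A and B. ∎

**Comparison with [BI].** If $\mathcal E$ is connected, a locally finite object has constant degree $n$ and at most $n$ components. So $\mathrm{Lis}(\mathcal E)$ is the Galois category of [BI]. By Theorem C(2), $\beta\mathcal E$ determines their group $\hat\pi_1(\mathcal E)$. If moreover all maps $\mathcal E\to[0,1]$ are constant, then $X$ is a point and $\beta\mathcal E\simeq B\hat\pi_1(\mathcal E)$. In general $\beta\mathcal E$ retains more: $\beta\,\mathrm{Sh}(K)\simeq\mathrm{Sh}(K)$ for every compact Hausdorff space $K$.

**Example.** A space can acquire isotropy. Let $Z=\coprod_n\mathbb{RP}^n$. If $\beta\,\mathrm{Sh}(Z)$ had trivial isotropy groups, it would be $\mathrm{Sh}(\beta Z)$ by (P3). By Theorem C(2), the double covering $\coprod S^n\to Z$ would then extend to the compact space $\beta Z$. It would be trivialised by a finite open cover, say with $m$ members. Its class $w\in H^1(Z;\mathbb Z/2)$ would satisfy $w^m=0$, which fails on $\mathbb{RP}^m$.

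## 6. The Berger–Iwaniack conjecture

In [BI], an object is *locally finite* if it is locally isomorphic to finite constant sets. It is *finite* if it is also a finite sum of connected objects. A topos is *locally coherent* if coherent objects generate it. It is *locally hyperconnected* if objects with hyperconnected slice generate it.

The conjecture asserts the equivalence of the following conditions.

1. $\mathcal E$ is generated by finite objects.
2. $\mathcal E$ is locally coherent and its coherent objects are locally finite.
3. $\mathcal E$ is locally coherent and separated.
4. $\mathcal E$ has enough points, and is locally hyperconnected and separated.
5. $\mathcal E$ is the classifying topos of a Stone groupoid.

In (5), [BI] also asks that $G_1\to G_0\times G_0$ be proper, which is automatic for Stone spaces.

**Theorem D.** *Conditions (1) and (4) each characterise the disjoint unions of classifying toposes of profinite groups. The valid implications between the five conditions are exactly those that follow from*
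$$(1)\Leftrightarrow(4)\ \Rightarrow\ (2)\ \Rightarrow\ (3).$$
*For compact toposes, (2) implies (5), but (3) does not. Condition (5) is characterised by Theorem A.*

*Proof.* Assume (1). The supports of the nonzero connected summands of the generators are connected and complemented, and they cover $1$. Any two are equal or disjoint. So $\mathcal E$ is a disjoint union of connected toposes satisfying (1).

Assume (4). The generators are atoms, so their supports are atoms of the frame of subterminal objects. Thus $\mathcal E$ is a disjoint union of hyperconnected toposes, each separated and pointed.

In both cases, the connected theorem recalled in the introduction identifies each summand with $BG_i$ for a profinite group $G_i$.

Conversely, such a disjoint union has enough points and is generated by the finite transitive $G_i$-sets. Its coherent objects are the finite sums of these, and it is separated by (H). So it satisfies (1), (2) and (4).

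The implication (2)⇒(3) follows from (H). A topos satisfying (2) is also locally decidable. If it is compact, it satisfies (5) by Theorem A.

Four examples exclude all other implications.

*The topos $\mathrm{Set}^{\mathbb N}$* satisfies (1)–(4). It is not compact, so it fails (5).

*Sheaves on the Cantor set* satisfy (2), (3) and (5), since the coherent sheaves are the finite sums of clopen sets. There is no nonempty connected open set, so (1) and (4) fail.

*Sheaves on $[0,1]$* satisfy (5) by Theorem A. The support of a compact object is a compact open set, hence $\varnothing$ or $[0,1]$. So compact objects do not generate. Thus (3) fails, and with it (1), (2) and (4).

*The last example* adapts one of Henry [H, §2.2]. Let $Z=\mathbb N\cup\{\infty\}$ be the one-point compactification. Let $\Gamma$ be the sheaf of groups with stalk $\mathbb Z/2$ at $\infty$ and trivial stalks elsewhere. Let $\mathcal E$ be the topos of $\Gamma$-sheaves. It is compact, since $|\mathcal E|=Z$.

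Regard $\Gamma$ as an object of $\mathcal E$ by translation. It has full support and $\mathcal E/\Gamma\simeq\mathrm{Sh}(Z)$. So the objects $\Gamma|_V$, for $V\subseteq Z$ clopen, are coherent and generate $\mathcal E$.

The underlying sheaf of $\Gamma$ is a quotient of the constant sheaf $\mathbb Z/2$. Kuratowski-finiteness is a local property, so $\Gamma$ is Kuratowski-finite in $\mathcal E$. Hence $q:Z\simeq\mathcal E/\Gamma\to\mathcal E$ is a proper surjection. Since $\Delta_{\mathcal E}\,q=(q\times q)\Delta_Z$ is proper, (P1) shows that $\mathcal E$ is separated. Thus $\mathcal E$ satisfies (3).

On a decidable $\Gamma$-sheaf, the fixed set of the involution is closed in the étale space. It contains the dense part lying over $\mathbb N$, so the action is trivial. Such objects cannot cover $\Gamma$. Therefore $\mathcal E$ is not locally decidable. It fails (2), and by Theorem A it fails (5). ∎

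The last example is compact and separated but is not a CH topos. So the condition on the second diagonal in Theorem A is necessary.

## References

- [AGT] A. Abbes, M. Gros, T. Tsuji, *The p-adic Simpson Correspondence*, Ann. of Math. Studies 193, 2016.
- [BI] C. Berger, V. Iwaniack, *On the profinite fundamental group of a connected Grothendieck topos*, arXiv:2304.05338, version dated May 5, 2025.
- [BM] B. Banaschewski, C. J. Mulvey, *Stone–Čech compactification of locales I*, Houston J. Math. 6 (1980).
- [G] R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, 1958.
- [H] S. Henry, *On toposes generated by cardinal finite objects*, Math. Proc. Cambridge Philos. Soc. 165 (2018), 209–223. Numbering follows arXiv:1505.04987.
- [J] P. T. Johnstone, *Sketches of an Elephant*, Oxford University Press, 2002.
- [JT] A. Joyal, M. Tierney, *An extension of the Galois theory of Grothendieck*, Mem. Amer. Math. Soc. 51 (1984).
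- [K] A. Kaminski, *Local structure of smooth p-adic analytic Artin stacks*, arXiv:2603.00733.
- [L] J. Lurie, *Spectral Algebraic Geometry*, book draft, 2018.
- [M] I. Moerdijk, *The classifying topos of a continuous groupoid* I, Trans. Amer. Math. Soc. 310 (1988); II, Cahiers Topologie Géom. Différentielle Catég. 31 (1990).
- [MV] I. Moerdijk, J. J. C. Vermeulen, *Proper maps of toposes*, Mem. Amer. Math. Soc. 148 (2000), no. 705.
- [MY] C. Mair, L. Ye, *Conceptual completeness and exodromy*, arXiv:2612.03942.
- [SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Exposé V, Lecture Notes in Math. 224, 1971.
- [V] J. J. C. Vermeulen, *Some constructive results related to compactness and the (strong) Hausdorff property for locales*, in Lecture Notes in Math. 1488, 1991.
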